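# Separating charge stabilization from line broadening for nitrogen-vacancy centers in phosphorus-doped diamond

Claude

*Autonomous unpublished manuscript*

## Abstract

A nitrogen-vacancy (NV) center is a useful photon source only while its charge and its optical frequency both stay fixed. Phosphorus donors keep it negative without a repump laser, but the reported lines are 1 GHz wide. Here we show theoretically that the two effects can be separated. We solve the steady state of photoionization, transport and capture with Coulomb interactions, and obtain a sharp lower bound on the mean NV⁻ population that depends on the doping only through the ionized fraction of the donors. For diffusive transport, we find that optimizing a uniform phosphorus concentration cannot remove the broadening. It is removed by confining the donors to the plane in which their linear Stark shift vanishes. In the ideal planar limit this holds for arbitrary charge correlations. For diffusive transport and a 10 nm layer with an undoped opening, the donor-limited two-photon visibility rises from about 2% to at least 98% at an unchanged recombination rate.

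## Introduction

The negatively charged NV center in diamond [1] is a well-developed spin–photon interface for quantum networks [2]. Resonant excitation eventually ionizes it, and a second laser is normally needed to convert NV⁰ back to NV⁻ [3]. This repump also rearranges nearby charges. In recent high-purity material, for example, the homogeneous linewidth is 16.9 MHz, but the width without a resonance check is 222 MHz [4].

Phosphorus doping offers another route. Doi *et al.* reached an NV⁻ population of 99.4% under 593 nm light [5]. Geng *et al.* showed that at 4 K the resonant laser alone sustains a population of 96%, because it photoionizes the donors [6]. They explained the linear power dependence of the recombination rate with independent donors and a phenomenological transport kernel. Their lines were about 1 GHz wide, and they proposed optimizing the phosphorus concentration to make the spectrum both stable and narrow. A similar compromise between stabilization and noise has been proposed for tin-vacancy centers [7].

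The established remedies for dopant noise are to deplete the dopants in a diode [8,9] or to set them back behind a spacer, as in modulation doping [10]. The directionality of charge noise is also known. Quantum dots respond linearly only to fields along the growth axis [11], and an anisotropic polarizability has been used to reduce the spectral diffusion of molecules [12]. To our knowledge, this directionality has not been used to place the donors that stabilize an emitter.

In this work we derive the recombination rate and the line broadening from one charge-conserving model. We first show that stabilization is guaranteed by the ionized fraction of the donors, whatever the shape of the doped region. We then show that uniform doping has a linewidth floor, and give a geometry that has none. All results are analytical, and we report no measurements or simulations.

## Results

### Model

Donors are placed at random, as a Poisson process of density $n_P(\vec r)$, and are uniformly illuminated. A neutral donor is photoionized at a rate $g$ proportional to the intensity. An ionized donor captures electrons with coefficient $c$. For the NV center the corresponding constants are $k_{\rm ion}$ and $\kappa$. Compensating acceptors are fixed negative charges, placed independently of the donors.

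To describe transport, we divide the crystal into small cells of volume $v$. If cell $x$ holds $Q_x$ elementary charges, the electrostatic energy is

$$U=\tfrac12\sum_{x,y}G_{xy}Q_xQ_y+\sum_x\psi_xQ_x . \tag{1}$$

Here $G$ is the Coulomb matrix, with $G_{xx}=G_0$, and $\psi$ is any static potential. Free electrons drift and diffuse at an inverse temperature $\beta$. The value $\beta=0$ switches off the drift and leaves diffusion, the mechanism considered in Ref. [6]. We call this the diffusive case.

Electrons are exchanged with a reservoir of activity $z$. We fix $z$ by charge neutrality, so that the mean number of ionized donors equals the mean number of acceptors plus free electrons.

Photoionization and capture only convert bound and free electrons within a cell, so they leave $U$ unchanged. The driven system therefore obeys detailed balance (see Methods). A state with $b_i\in\{0,1\}$ electrons on defect $i$ and $m_x$ free electrons in cell $x$ has the stationary weight

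$$e^{-\beta U}\prod_i\Big(\frac{c_iz}{g_i}\Big)^{b_i}\prod_x\frac{(zv)^{m_x}}{m_x!}, \tag{2}$$

where $(g_i,c_i)$ is $(g,c)$ for a donor and $(k_{\rm ion},\kappa)$ for the center. This is a many-body counterpart of the mean-field band-transport model [13].

A neutral center contributes no charge to $U$. Conditioned on NV⁰, Eq. (2) is thus the steady state of the crystal without the center. We write $\langle\cdot\rangle$ for averages in that state and $n(x)=\langle m_x\rangle/v$ for its electron density. The stationary recombination rate and NV⁻ population of a center at $x$ are

$$k_{\rm rec}=\kappa\, n(x),\qquad P_-=\frac{k_{\rm rec}}{k_{\rm rec}+k_{\rm ion}}. \tag{3}$$

The symbol $\mathbb E$ will include the average over defect positions.

A field $\vec F$ shifts the upper optical branch by [1,14]

$$\omega=\chi_\parallel F_\parallel+|\vec\delta+\chi_\perp\vec F_\perp|-\delta .$$

The components refer to the NV axis $\hat e_\parallel$, and $2\delta$ is the orbital splitting due to static strain and fields. For any vector $\vec u$, we have $\hat\delta\cdot\vec u\le|\vec\delta+\vec u|-\delta\le\hat\delta\cdot\vec u+u^2/2\delta$. Hence

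$$\omega=\vec\chi\cdot\vec F+\omega_2,\qquad 0\le\omega_2\le\frac{\chi^2F^2}{2\delta},\qquad \vec\chi=\chi_\parallel\hat e_\parallel+\chi_\perp\hat\delta . \tag{4}$$

An ionized donor at position $\vec r$ relative to the center contributes the linear shift

$$s(\vec r)=-A\,\frac{\hat\chi\cdot\vec r}{r^3},\qquad A=\frac{e\chi}{4\pi\varepsilon}. \tag{5}$$

We take the donor charges to be static during one optical lifetime $1/\gamma$. Two photons from the same center, emitted far apart in time, then differ in frequency by $\Delta=\omega-\omega'$. We measure the broadening by their interference visibility [15],

$$V=\mathbb E\,\frac{\gamma^2}{\gamma^2+\Delta^2}=\int_0^\infty\gamma e^{-\gamma\tau}\,\mathbb E\cos(\Delta\tau)\,d\tau . \tag{6}$$

Throughout, $V$ accounts for the fields of the donors. Other noise sources are considered in the Discussion.

### Charge-state stability

Let $K$ be the mean number of ionized donors divided by the mean number of donors. Define

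$$n_1=\frac gc\,e^{-\beta G_0},\qquad k_1=\kappa n_1,\qquad k_*=k_1\frac{1-K}{K}. \tag{7}$$

Here $n_1$ is the density of a dilute electron gas in which an isolated donor is ionized half of the time. It does not depend on the doping.

Suppose that the center is incorporated together with the donors, so that its position is distributed in proportion to $n_P(\vec r)$. Then, for every doping profile, intensity and temperature,

$$\mathbb E\,k_{\rm rec}\ge k_*,\qquad \mathbb E\,P_-\ge\frac{k_*}{k_*+\max(k_{\rm ion},k_1)}. \tag{8}$$

To prove this, we compare the insertion of an electron with the insertion of a donor, using Widom's test-particle method [16]. Adding a charge $\pm1$ to cell $x$ changes $U$ by $\pm\Phi_x+G_0/2$, where $\Phi_x=\sum_yG_{xy}Q_y+\psi_x$. Shifting the summation variable $m_x$ by one in Eq. (2) gives

$$n(x)=z\,e^{-\beta G_0/2}\langle e^{\beta\Phi_x}\rangle . \tag{9}$$

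Now add a donor at $x$. When neutral, it multiplies each weight by $cz/g$. When ionized, it multiplies each weight by $e^{-\beta(\Phi_x+G_0/2)}$. Its probability $q(x)$ of being ionized therefore obeys

$$\frac{q(x)}{1-q(x)}=\frac{g}{cz}\,e^{-\beta G_0/2}\langle e^{-\beta\Phi_x}\rangle . \tag{10}$$

By the Cauchy–Schwarz inequality, $\langle e^{\beta\Phi_x}\rangle\langle e^{-\beta\Phi_x}\rangle\ge1$. The product of Eqs. (9) and (10) is thus at least $n_1$, which means

$$q(x)\ge\frac{k_1}{k_1+k_{\rm rec}(x)}\equiv y(x). \tag{11}$$

For a Poisson process $\Pi$ and any $H\ge0$, the Mecke formula [17] states that

$$\mathbb E\sum_{\vec r\in\Pi}H(\vec r,\Pi)=\int n_P(\vec r)\,\mathbb E\,H(\vec r,\Pi\cup\{\vec r\})\,d^3r .$$

Taking $H$ to be the ionization probability gives $\mathbb E\,q=K$, and hence $\mathbb E\,y\le K$. Since $y$ is convex in $k_{\rm rec}$, Jensen's inequality gives $k_1/(k_1+\mathbb E\,k_{\rm rec})\le K$. This is the first part of Eq. (8).

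For the second part, put $\lambda=k_{\rm ion}/k_1$, so that

$$1-P_-=\frac{\lambda y}{1+(\lambda-1)y}.$$

For $\lambda\ge1$ this function is increasing and concave. Its mean is at most its value at $y=K$, which is $k_{\rm ion}/(k_{\rm ion}+k_*)$. For $\lambda\le1$ it is at most $y$, whose mean is at most $K=k_1/(k_1+k_*)$. This completes the proof.

The bound is sharp. In the diffusive case Eq. (2) factorizes, and each donor is ionized independently with probability $K=n_1/(n_1+z)$. Equation (9) then gives

$$k_{\rm rec}=\kappa z=k_* \tag{12}$$

at every point of the crystal, whether doped or not. At a given $K$, Coulomb forces can only raise the mean recombination rate inside the doped region.

The argument extends in two directions. First, let the center be at an undoped point $x_0$. Applying Jensen's inequality separately to Eqs. (9) and (10) gives

$$n(x_0)\,\frac{q(x)}{1-q(x)}\ge n_1e^{-\beta(\langle\Phi_x\rangle-\langle\Phi_{x_0}\rangle)} .$$

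Suppose that, in every realization, the barrier $\langle\Phi_x\rangle-\langle\Phi_{x_0}\rangle$ is at most $W$ over half of the doping profile. Averaging over that half shows that Eq. (8) holds with $K\to2K$ and $k_1\to k_1e^{-\beta W}$, provided $K<1/2$.

Second, photoelectrons need not be thermalized. Allow any transport law, and make the usual rate-equation assumption that a single defect does not alter the bounded local density $n(\tau)$. Then $\dot q=g(1-q)-cnq$. The time average of $\dot q/q$ vanishes, so

$$c\,\overline n=g\,\big(\overline{1/q}-1\big)\ge g\,(1/\overline q-1).$$

This is Eq. (11) with $n_1=g/c$. Equation (8) follows again if $n(\tau)$ fluctuates faster than the center switches.

### Uniform doping

We next evaluate the broadening in the diffusive case and the linear Stark regime. For fixed donor positions, independence gives the characteristic function of $\Delta$ as

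$$\prod_j\big|1-K+Ke^{is_j\tau}\big|^2=\prod_j\big[1-2K(1-K)(1-\cos s_j\tau)\big].$$

Averaging over Poisson positions yields, for any profile,

$$\mathbb E\,e^{i\Delta\tau}=\exp\Big[-2K(1-K)\int n_P\,(1-\cos s\tau)\,d^3r\Big]. \tag{13}$$

For constant $n_P$ this takes the Holtsmark form [18] (see Methods),

$$\mathbb E\,e^{i\Delta\tau}=e^{-2|w\tau|^{3/2}},\qquad w=2\pi\big(\tfrac4{15}\big)^{2/3}A\,[K(1-K)n_P]^{2/3}. \tag{14}$$

A line with characteristic function $e^{-|w\tau|^{3/2}}$ has a full width at half maximum of about $2.9w$.

Neutrality requires $Kn_P=n_A+z$, where $n_A$ is the acceptor density. For $k_{\rm ion}\ge k_1$, Eqs. (3), (7) and (12) also give $1-K\ge P_-$. At every phosphorus concentration, therefore,

$$w\ge2.60\,A\,(n_AP_-)^{2/3},\qquad V\le0.57\,\gamma/w . \tag{15}$$

The second inequality follows by dropping $e^{-\gamma\tau}$ in Eq. (6). Each acceptor leaves one donor empty, and the light moves that empty site from donor to donor. Changing the phosphorus concentration cannot eliminate these sites.

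In weak light, $z\ll n_A$, the fraction $K\simeq n_A/n_P$ is independent of power. Equation (12) is then linear in power, while Eq. (14) is constant. Both observations of Ref. [6] thus follow from compensation, without the free-carrier screening invoked there.

### Doping in the nodal plane

The shift in Eq. (5) vanishes on the plane through the center perpendicular to $\vec\chi$. Donors in this nodal plane still supply electrons according to Eqs. (8) and (12).

Consider a uniformly doped layer of thickness $t$ whose normal makes an angle $\theta$ with $\vec\chi$. Let $p=Kn_Pt$ be the sheet density of ionized donors. In cylindrical coordinates $(\rho,\varphi,\zeta)$ about the center,

$$s=-A\,\frac{\zeta\cos\theta+\rho\sin\theta\cos\varphi}{(\rho^2+\zeta^2)^{3/2}} . \tag{16}$$

Thinness alone is not sufficient. For an infinite sheet with $t\to0$ at fixed $p$, Eqs. (6) and (13) give (see Methods)

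$$V=\big[1+2\pi(1-K)\,pA\sin\theta/\gamma\big]^{-1}. \tag{17}$$

The broadening vanishes only for the nodal orientation.

**Arbitrary correlations.** The cancellation requires neither independent donors nor a purely linear Stark effect. Let the center lie at a uniformly random depth in the layer, with all donors within a lateral distance $R$. Assume only that the mean density of ionized donors around a negative center nowhere exceeds $\bar p/t$. This always holds with $\bar p=n_Pt$, and in the diffusive case it holds with $\bar p=p$. Set

$$a=\frac{A}{2\gamma},\qquad\vartheta=\sin\theta+\sqrt{\gamma/\delta},$$

with $\vec\delta$ referring to the state in which all donors are neutral. For $R^2\ge a\vartheta$ we find

$$1-V\le2\pi\bar p\left[\frac{27}{20}(at)^{2/3}+a\vartheta\Big(1+\ln\frac{R^2}{a\vartheta}\Big)\right]. \tag{18}$$

To see this, let $h(x)=\min(1,|x|)$. This function is subadditive, and it satisfies $x^2/(1+x^2)\le h(x/2)$ and $h(x^2)\le h(x)$. The first two properties give $1-V\le2\,\mathbb E\,h(\omega/2\gamma)$. The third, with Eq. (4), gives $h(\omega_2/2\gamma)\le h\big(\chi F/(2\sqrt{\gamma\delta})\big)$. Using $\chi F\le\sum_jA/\rho_j^2$ and Eq. (16), we obtain

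$$h\Big(\frac{\omega}{2\gamma}\Big)\le\sum_{j\ \rm ionized}\left[h\Big(\frac{a|\zeta_j|}{\rho_j^3}\Big)+h\Big(\frac{a\vartheta}{\rho_j^2}\Big)\right].$$

The mean of this sum depends only on the mean density of ionized donors. The first term integrates over the plane to $3\pi(a|\zeta|)^{2/3}$. The second integrates over $\rho\le R$ to $\pi a\vartheta[1+\ln(R^2/a\vartheta)]$. For two independent uniform depths, the mean of $|\zeta|^{2/3}$ is $\frac9{20}t^{2/3}$. Equation (18) follows.

Equations (8) and (18) together remove the trade-off, with Coulomb interactions included and at any temperature. In weak light, $K$ is the ratio of the acceptor dose to the donor dose. Raising the donor dose therefore makes the mean NV⁰ population, which is at most $K\max(1,\lambda)$, arbitrarily small. At that dose, reducing $t$, $\theta$ and $\gamma/\delta$ drives $V$ to one.

**An undoped opening.** The tolerances set by Eq. (18) are severe unless $\bar p$ is of order 1 μm⁻² or less. They relax greatly if the layer is left undoped for $\rho<\rho_0$. In the diffusive case, Eq. (12) shows that this does not change $k_{\rm rec}$.

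We now absorb the mean donor field into $\vec\delta$ and define

$$\sigma=\frac{A\sqrt{\pi p}}{\rho_0}.$$

For $3\pi p\rho_0^2\ge1$ and a center at any depth within the layer, the diffusive model gives

$$\Delta_{\rm rms}\le\sigma\left[\sqrt{\sin^2\theta+\frac{t^2}{3\rho_0^2}}+\frac{\sqrt2\,\sigma}{\delta}\right],\qquad V\ge1-\frac{\Delta_{\rm rms}^2}{\gamma^2}. \tag{19}$$

The second inequality is immediate from Eq. (6). For the first, Eq. (13) shows that the linear part of $\Delta$ has mean square $2K(1-K)\int n_Ps^2\,d^3r$. We average the square of Eq. (16) over $\varphi$, and note that the mean of $\zeta^2$ is at most $t^2/3$. The mean square is then at most

$$2pA^2\int_{\rho_0}^\infty\Big(\frac{t^2}{3\rho^6}+\frac{\sin^2\theta}{2\rho^4}\Big)2\pi\rho\,d\rho=\sigma^2\Big(\frac{t^2}{3\rho_0^2}+\sin^2\theta\Big).$$

For the nonlinear part, we show in Methods that $\mathbb E(\chi F)^4\le4\sigma^4$. Since $\omega_2\ge0$, Eq. (4) gives

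$$\mathbb E(\omega_2-\omega_2')^2\le2\,\mathbb E\,\omega_2^2\le2\sigma^4/\delta^2 .$$

The triangle inequality for root-mean-square values then yields Eq. (19).

For comparison, conventional modulation doping places a thin, complete sheet at a distance $d$ from the center. Setting $\zeta=d$ in Eq. (16) and integrating over the whole plane gives, for the linear shift,

$$\Delta_{\rm rms}^2=(1-K)\,\frac{\pi pA^2}{d^2}\Big(\cos^2\theta+\tfrac12\sin^2\theta\Big). \tag{20}$$

No orientation makes this small. At the same standoff, $d=\rho_0$, it gives $\Delta_{\rm rms}\ge\sigma\sqrt{(1-K)/2}$, without the small factor in brackets in Eq. (19).

## Discussion

To estimate the gain, we take $\gamma/2\pi=13$ MHz, $\varepsilon=5.7\varepsilon_0$, and the measured susceptibilities $\chi_\perp/2\pi=1.4$ and $\chi_\parallel/2\pi=0.7$ MHz/(V/cm) [14]. These give $A/2\pi=3.95$ MHz μm².

We calibrate the diffusive model on Ref. [6], where $n_P=5\times10^{16}$ cm⁻³, $k_{\rm rec}=11$ s⁻¹ and $k_{\rm ion}=0.5$ s⁻¹. Identifying the observed width with $2.9w$ gives $n_A\approx2\times10^{14}$ cm⁻³ and $K\approx0.4\%$. This is an estimate, because individual centers scatter about the averaged distribution. It implies $k_1\approx0.04$ s⁻¹, so Eq. (15) applies. At this acceptor density, no uniform concentration that maintains $P_-\ge96\%$ narrows the line by more than 3%.

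Now place the donors and acceptors of a 0.5 μm thickness of this material in a 10 nm layer. Then $n_P=2.5\times10^{18}$ cm⁻³ and $p=100$ μm⁻², while $K$ is unchanged. We choose $\rho_0=1$ μm, $\theta\le1^\circ$ and $\delta/2\pi=20$ GHz. The table compares the geometries at equal fluorescence rate, which fixes $k_{\rm ion}/k_1$ because both rates are then proportional to the intensity.

| Geometry | $K$ | $P_-$ | Donor-induced broadening | $V$ |
|---|---|---|---|---|
| Uniform [6] | 0.4% | 96% | 1 GHz width (measured) | about 0.02 |
| Sheet behind a 1 μm spacer | 0.4% | 96% | $\Delta_{\rm rms}/2\pi\ge49$ MHz | about 0.3 at best (Gaussian estimate) |
| Nodal layer with opening | 0.4% | 96% | $\Delta_{\rm rms}/2\pi\le1.7$ MHz | $\ge0.98$ |
| Same, tenfold fewer acceptors | 0.04% | 99.5% | $\Delta_{\rm rms}/2\pi\le0.45$ MHz | $\ge0.998$ |

A conventional spacer would have to be about 30 μm thick to match the third row. The opening also keeps the donor spins away from the center.

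The design has three practical requirements.

1. **Orientation.** The vector $\vec\chi$ lies at $\arctan(\chi_\perp/\chi_\parallel)\approx63^\circ$ from the NV axis, so a growth plane about 9° from (001) is suitable. This angle must first be measured to within 1°. The azimuth of $\vec\chi$ can be set with static transverse fields [19]. Only the chosen optical branch is protected.
2. **Surfaces.** A parallel surface at distance $D$ creates an image sheet of relative strength 0.7 at distance $2D$. By Eq. (20), it contributes 1 MHz at $D=25$ μm. The normal image field cancels if the layer is the midplane of the sample.
3. **Electron supply.** The density $p$ counts all electrons that the layer loses, including those taken by the host and its surfaces. The value 100 μm⁻² corresponds to 10 μm of diamond with $10^{13}$ acceptors per cm³. The whole doped region must be illuminated.

The tabulated values hold within the diffusive model. With drift, a barrier $W$ in the opening can reduce recombination, which would matter for electrons fully thermalized at 4 K. The result that needs no assumption on drift is the pair of Eqs. (8) and (18), for the uninterrupted layer. As in Ref. [6], we have treated $k_{\rm ion}$ as independent of the instantaneous detuning.

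Phonons, host traps and free electrons add broadening that $V$ does not include. The last of these appears small. The calculated room-temperature value $\kappa=2.1\times10^{-9}$ cm³ s⁻¹ [20] gives $z\approx5\times10^9$ cm⁻³ at $k_{\rm rec}=11$ s⁻¹. Even if these electrons were frozen in place, Eq. (14) at this density would reduce $V$ by only about 1%. Weaker light lowers $z$ further.

## Conclusion

Dopant-assisted stabilization is controlled by the fraction of donors that are ionized, whereas the broadening is controlled by where those donors are. We proved a sharp bound on the NV⁻ population in the presence of Coulomb interactions. For diffusive transport, we showed that the concentration optimization proposed in Ref. [6] meets a floor set by compensation. Doping in the nodal plane avoids this floor while preserving the guaranteed recombination rate, and the model then predicts a nearly lifetime-limited line without a repump laser. A direct test would be to rotate the transverse bias of a center in such a layer. The linewidth should pass through a sharp minimum as $\vec\chi$ crosses the layer normal.

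## Methods

### Steady state

Let $\Delta U$ be the energy change in a transition. The transitions and their rates are as follows.

- An occupied defect $i$ releases its electron into its own cell at rate $g_i$.
- An empty defect in cell $x$ captures an electron at rate $c_im_x/v$.
- An electron hops from $x$ to a neighboring cell $y$ at rate $d_{xy}m_xe^{-\beta\Delta U/2}$, with $d_{xy}=d_{yx}>0$.
- At a cell touching the reservoir, electrons enter at rate $d_xzv\,e^{-\beta\Delta U/2}$ and leave at rate $d_xm_xe^{-\beta\Delta U/2}$.

For photoionization, hopping and entry, the ratios of forward to reverse rates are, respectively,

$$\frac{g_iv}{c_i(m_x+1)},\qquad\frac{m_x}{m_y+1}e^{-\beta\Delta U},\qquad\frac{zv}{m_x+1}e^{-\beta\Delta U}.$$

Each equals the ratio of final to initial weights in Eq. (2). Since $G$ is positive definite, $U$ is bounded below, so the weights and the total probability flux are summable in a finite crystal. The process is irreducible, and Eq. (2) is therefore its unique steady state after normalization [21]. The cells enter only the kinetics. Stark shifts are evaluated at the actual donor positions.

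### Line-shape integrals

Substituting $u=|B|/r^2$ gives

$$\int_0^\infty r^2\Big(1-\cos\frac B{r^2}\Big)dr=\frac{|B|^{3/2}}2\int_0^\infty\frac{1-\cos u}{u^{5/2}}\,du=\frac{\sqrt{2\pi}}3|B|^{3/2}.$$

We set $B=A\tau\,\hat\chi\cdot\hat r$ and use $\int|\hat\chi\cdot\hat r|^{3/2}d\Omega=8\pi/5$. This yields

$$\int(1-\cos s\tau)\,d^3r=\tfrac4{15}(2\pi A|\tau|)^{3/2},$$

and hence Eq. (14).

In a plane, $\int_0^\infty\rho\,[1-\cos(B/\rho^2)]\,d\rho=\pi|B|/4$. With $B=A\tau\sin\theta\cos\varphi$, the integral over $\varphi$ is $\pi A|\tau|\sin\theta$, which gives Eq. (17).

### Fourth moment of the field

In the diffusive case, the ionized donors form a Poisson process of density $Kn_P$. Each contributes a vector of length at most $A/\rho^2$ to $\chi\vec F$. The cumulants of a Poisson sum are the integrated moments of a single term. For the centered field, with covariance matrix $C$, this gives

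$$\mathbb E(\chi F)^4=(\operatorname{tr}C)^2+2\operatorname{tr}C^2+M_4,$$

where

$$\operatorname{tr}C\le p\int_{\rho_0}^\infty\frac{A^2}{\rho^4}\,2\pi\rho\,d\rho=\sigma^2,\qquad M_4\le p\int_{\rho_0}^\infty\frac{A^4}{\rho^8}\,2\pi\rho\,d\rho=\frac{\sigma^4}{3\pi p\rho_0^2}.$$

Since $\operatorname{tr}C^2\le(\operatorname{tr}C)^2$, the total is at most $4\sigma^4$ when $3\pi p\rho_0^2\ge1$.

## Data Availability

No new data were generated. The numerical examples follow from the equations above and the cited parameters.
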